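# Magnetization Profiles and Distant-Wall Amplitudes in the Two Dimensional Potts Model: A Proof of the Conformal Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetization profiles of the critical $Q$ state Potts model on an $L\times\infty$ square-lattice strip converge to the forms predicted by conformal invariance. The result holds for every real $1<Q\le4$ and for parallel, fixed-free and mixed boundary conditions. A single regularly varying normalization serves for all three profiles, so that their amplitude ratios are also exact. We further obtain the two dimensional profiles near a free end of the strip. The proof starts from the recently established convergence of random-cluster interfaces and loops. Mixed boundary conditions impose a conditioning of vanishing probability, which we remove by comparison with a single interface in a wider domain. As consequences, the distant-wall coefficients take their predicted values, and the exponent estimators used in density matrix renormalization studies converge, even at $Q=4$.

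## I. Introduction

The Schramm–Loewner evolution (SLE) [1] has made many conformal predictions for planar critical systems accessible to proof. A recent preprint [2] shows that, for $1\le Q\le4$, the interfaces of the critical random-cluster model converge to SLE and its plane loops to the conformal loop ensemble (CLE). The case $Q=4$ is also treated in Ref. [3]. The bulk exponents are now known as well [4,5].

Density profiles between parallel walls contain more information than exponents. Their scaling form is due to Fisher and de Gennes [6], and their shapes were predicted by Burkhardt and Eisenriegler [7] and by Burkhardt and Xue [8]. Carlon and Iglói [9] tested these predictions for $Q=2,3,4$ by the density matrix renormalization group (DMRG), on strips of width $L\le64$. They found close agreement for $Q=2$ and $3$, and sizeable logarithmic deviations for $Q=4$.

Field theory has since produced cluster densities in rectangles [10] and in the half-plane [11]. Proofs exist for the Ising model [12] and for related densities of triangular-lattice percolation [13]. To our knowledge, the fixed-free and mixed profiles of the three- and four-state models have remained unproved.

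Here we prove the magnetization profiles for the whole range $1<Q\le4$. Convergence of interfaces does not give them directly, for two reasons. The magnetization is the probability of a microscopic event, and it tends to zero. Moreover, walls fixed to different states must remain disconnected along their entire length, an event whose probability vanishes exponentially with the aspect ratio. We overcome the first obstacle with a ratio limit theorem. For the second, we trap the strip between two systems that each contain one interface, conditioned on an event of positive probability, and we solve these systems with an explicit martingale.

Section II sets up the model and states the results we quote. The profiles are derived in Section III, and their consequences for exponents and amplitudes in Section IV. Section V contains a discussion.

## II. The random-cluster method and its application to the Potts model

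We place spins $\sigma_v\in\{0,\dots,Q-1\}$ on $S=\{0,\dots,L\}\times\{0,\dots,N\}$, at the critical coupling $e^K=1+\sqrt Q$. The top and bottom rows are free. The left wall $\Sigma_0$ is fixed to the state $0$. The right wall $\Sigma_1$ is fixed to $0$, free, or fixed to $1$. These boundary conditions (b.c.) are denoted $00$, $0f$ and $01$. The magnetization is $m(v)=[Q\,\mathrm{Prob}(\sigma_v=0)-1]/(Q-1)$.

In the random-cluster representation [14], an edge configuration has weight $Q^{n_c+n_e/2}$, where $n_c$ counts clusters and $n_e$ open edges. Fixed walls are wired, and we regard their edges as open. Then $m_{00}$ and $m_{0f}$ are the probabilities that $v$ is connected to a fixed wall.

For the $01$ b.c. the measure is conditioned on the clusters $A$ of $\Sigma_0$ and $B$ of $\Sigma_1$ being disjoint. With $\rho_0=\mathrm{Prob}(v\in A)$ and $\rho_1=\mathrm{Prob}(v\in B)$,

$$m_{01}=\rho_0-\frac{\rho_1}{Q-1}.\tag{1}$$

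These expressions define the profiles for real $Q$. We fix $1\le Q\le4$ and set

$$\kappa=\frac{4\pi}{\arccos(-\sqrt Q/2)},\qquad x=\frac{(8-\kappa)(3\kappa-8)}{32\kappa},\qquad s=\frac8\kappa-1 .\tag{2}$$

Thus $4\le\kappa\le6$, and $x$ and $s$ are the bulk and surface magnetic dimensions.

Random-cluster measures are denoted by $\phi$, and the disc of radius $r$ about $v$ by $B_r$. If $D\ni v$ is the interior of a lattice circuit, $\phi_D$ is the wired measure in $D$, and

$$p(D)=\phi_D(v\leftrightarrow\partial D),\qquad p_r(D)=\phi_D(B_r\leftrightarrow\partial D),\qquad \mu_L=p(B_L).\tag{3}$$

A continuum domain stands here for its lattice approximation. Both $p$ and $p_r$ decrease as $D$ grows. We write $\Upsilon(D)$ for the conformal radius of $D$ seen from the observation point.

Besides duality, the FKG inequality, the domain Markov property and monotonicity in the b.c. [14], we use the following results.

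**(a) Crossing estimates [15].** An annulus of fixed shape contains an open circuit with probability bounded below, whatever the b.c. The same holds for dual circuits, and for crossings of rectangles at a macroscopic distance from the boundary. There are three standard consequences.

- An annulus with radii $r<R$ is crossed by a dual path with probability at most $C(r/R)^c$. This remains true if part of the annulus is wired.
- Conditioning on the edges outside $B_{4R}$ changes the probability of any event in $B_R$ by at most a constant factor (mixing).
- If $D\supset B_{32r}$, then $p(D)\asymp\mu_r\,p_r(D)$.

**(b) Convergence of curves (Theorem 1.1 of Ref. [2]).** Give a Jordan domain one wired and one free arc (Dobrushin b.c.), and approximate its marked boundary uniformly by lattice polygons. The interface then converges in law to chordal $\mathrm{SLE}_\kappa$, uniformly up to reparametrization. The loops of the plane measure converge, with multiplicity, to the nested whole-plane $\mathrm{CLE}_\kappa$.

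**(c) Loop ensembles.** The whole-plane $\mathrm{CLE}_\kappa$ is the limit of the ensembles in large discs [16]. Let $\Psi(r)$ be the probability that the outermost loop around the center of the unit disc comes within distance $r$ of it. Then $\Psi(r)\asymp r^x$, by Ref. [17] and Koebe's theorem.

**(d) Properties of SLE.** Let $\gamma$ be an $\mathrm{SLE}_\kappa$ joining real points $a<b$ in the upper half-plane. The components of its complement are Jordan domains; for $\kappa>4$ this is a consequence of SLE duality [18]. Let $\tau_R$ be the time at which $\gamma$ reaches $|w|=R$. There is a constant $\hat c>0$ such that [19]

$$P(\tau_R<\infty)\sim\hat c\,[(b-a)/R]^s\qquad(R\to\infty).\tag{4}$$

For fixed $a$, $b$ and an interior point $z$ [20],

$$P(\mathrm{dist}(z,\gamma)\le r)\le Cr^{1-\kappa/8},\qquad P(\mathrm{dist}(z,\gamma)\le r,\ \tau_R<\infty)\le Cr^{1-\kappa/8}R^{-s}.\tag{5}$$

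Since $2x<1-\kappa/8$, these bounds control the second moment of $\mathrm{dist}(z,\gamma)^{-x}$.

## III. Critical density profiles

The mixed profile involves the function

$$F(\xi)=\frac{\Gamma(1+s)\Gamma(1+2s)}{\Gamma(\frac{1+3s}2)\Gamma(\frac{3+3s}2)}\;\xi^{\frac{1+3s}2}\;{}_2F_1\!\left(\tfrac{1+s}2,\tfrac{1-s}2;\tfrac{3+3s}2;\xi\right).\tag{6}$$

It solves the hypergeometric equation

$$\xi(1-\xi)F''+\tfrac{1-3s}2(1-2\xi)F'-2s^2F=0,\tag{7}$$

with $F(0)=0$ and, by Gauss's formula, $F(1)=1$. Its series has nonnegative coefficients, so $0\le F(\xi)\le\xi^{(1+3s)/2}\le\xi^s$.

To describe the effect of a free end we put

$$H(\theta,y)=\frac{\sinh y}{\sqrt{\sinh^2y+\sin^2\theta}},\qquad H(\theta,\infty)=1 .$$

**Theorem.** *Let $1<Q\le4$ and $v=(l,k)$. Let $L\to\infty$ with $\pi l/L\to\theta\in(0,\pi)$, $\pi k/L\to y\in(0,\infty]$ and $(N-k)/L\to\infty$. Then*

$$\frac{m_{ab}(v)}{\mu_L}\longrightarrow\left[\frac2\pi H(\theta,y)\sin\theta\right]^{-x}G_{ab},\tag{8}$$

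*where*

$$\begin{aligned}G_{00}&=H(\theta,y)^s,\\ G_{0f}&=\left[H(\tfrac\theta2,\tfrac y2)\cos\tfrac\theta2\right]^s,\\ G_{01}&=H(\theta,y)^s\left[F(\cos^2\tfrac\theta2)-\frac{F(\sin^2\frac\theta2)}{Q-1}\right].\end{aligned}\tag{9}$$

*Moreover $\mu_{\lambda L}/\mu_L\to\lambda^{-x}$ for every $\lambda>0$. The two terms of Eq. (1) converge separately, and in this form the result also holds at $Q=1$.*

Since $k$ and $N-k$ may grow arbitrarily fast, the case $y=\infty$ covers the $L\times\infty$ strip. There $G_{00}=1$ and $G_{0f}=\cos^s(\theta/2)$. For integer $Q$ the mixed scaling function is elementary:

$$G_{01}=\begin{cases}\cos\theta,&Q=2,\\[2pt] \frac13\left(2\cos\frac{2\theta}3+\cos\frac{4\theta}3\right),&Q=3,\\[2pt] \frac16\left(1+4\cos\theta+\cos^2\theta\right),&Q=4.\end{cases}\tag{10}$$

Indeed, in the variable $\theta$ Eq. (7) reads

$$G''-3s\cot\theta\;G'-2s^2G=0,\tag{11}$$

and each expression in Eq. (10) solves it with $G(0)=1$ and $G(\pi)=-1/(Q-1)$.

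We treat the three b.c. in turn. Whenever $L\to\infty$, lengths are measured in units of $L$, and $v$ tends to a point $z$.

### A. Parallel spins

We first replace the site $v$ by a small disc. The argument is of the type introduced by Kesten and used to prove conformal covariance in percolation [13,21].

**Lemma 1.** *Let $\chi(D)=p(D)/p_r(D)$. As $R/r\to\infty$, the ratio $\chi(D)/\chi(D')$ tends to $1$ uniformly over $D,D'\supset B_R$.*

*Proof.* By (a), $\chi\asymp\mu_r$ for $R\ge32r$. Let $\mathrm{osc}(R)$ be the oscillation of $\chi(D)/\mu_r$ over $D\supset B_R$.

Fix a large $K$ and take $R\ge32Kr$. Let $\Gamma$ be the outermost open circuit in $B_{R/32}$ surrounding $B_{R/K}$. Conditionally on either connection event in Eq. (3), $\Gamma$ exists with probability $1-O(K^{-c})$, by FKG. The Markov property in its interior $D_\Gamma$ gives

$$\chi(D)=[1+O(K^{-c})]\sum_\ell\nu_D(\ell)\,\chi(D_\ell),\tag{12}$$

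where $\nu_D$ is the probability distribution proportional to $\phi_D(\Gamma=\ell,\ \ell\leftrightarrow\partial D)\,p_r(D_\ell)$.

We show that all the $\nu_D$ have a common part. Let $J=\{B_{R/8}\leftrightarrow\partial D\}$. Let $E_\ell$ be the event that $\Gamma=\ell$, that $\ell\leftrightarrow\partial B_{R/4}$, and that an open circuit in $B_{R/4}$ surrounds $B_{R/8}$. Together these events imply $\ell\leftrightarrow\partial D$. Given the edges in $B_{R/32}$, both are increasing. By FKG and mixing,

$$\phi_D(\Gamma=\ell,\ \ell\leftrightarrow\partial D)\ge c\,\phi_{\mathbb Z^2}(E_\ell)\,\phi_D(J).$$

The normalizing constant of $\nu_D$ is at most

$$p_r(D)\le C\phi_D(J)\,\phi_{\mathbb Z^2}(B_r\leftrightarrow\partial B_{R/32})\le C'\phi_D(J)\sum_\ell\phi_{\mathbb Z^2}(E_\ell)\,p_r(D_\ell).$$

The last inequality holds because, by (a) and FKG, the circuits and the extension to $\partial B_{R/4}$ cost only a constant factor.

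Hence $\nu_D\ge c_0\nu$, where $\nu$ is a probability distribution independent of $D$, and $c_0>0$ is independent of $K$. Equation (12) gives

$$\mathrm{osc}(R)\le(1-c_0)\,\mathrm{osc}(R/K)+CK^{-c}.$$

Iterating, and then letting $K\to\infty$, proves the lemma. ∎

**Proposition 2.** *For every smooth Jordan domain $V\ni z$, we have $p(V)/\mu_L\to\Upsilon(V)^{-x}$.*

*Proof.* By translation and monotonicity we may take $v=z=0$. We claim that, for each $\eta>0$ and all small $r$,

$$\Psi\!\left(\frac{(1-\eta)r}{\Upsilon(V)}\right)\le\liminf_{L}p_r(V)\le\limsup_{L}p_r(V)\le\Psi\!\left(\frac{(1+\eta)r}{\Upsilon(V)}\right).\tag{13}$$

As in Ref. [5], we create the b.c. with an enclosing loop of the plane measure. Take smooth Jordan domains with $0\in V_1\Subset V_2$. Call a loop admissible if it lies in $V_2$ and winds around $0$. Let $I$ be the event that some admissible loop avoids $\overline V_1$. By (a), its probability is bounded below. Let $I_r\subset I$ require in addition that exactly one admissible loop avoids $\overline B_r$.

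On the lattice, condition on the outermost admissible loop. On $I$, the origin lies in a wired domain $D$ of the primal or dual lattice, with $V_1\subset D\subset V_2$. The event $I_r$ says that $B_r$ is connected to $\partial D$. By self-duality, $\phi(I_r\mid I)$ therefore lies between $p_r(V_2)$ and $p_r(V_1)$, up to changes of $r$ and $V_i$ by a few lattice spacings.

For CLE in a large disc, the same conditioning leaves an independent CLE in $D$. By conformal invariance and Koebe's distortion theorem, $P(I_r\mid I)$ lies between $\Psi((1-o(1))r/\Upsilon(V_2))$ and $\Psi((1+o(1))r/\Upsilon(V_1))$ as $r\to0$.

If $V_1$ and $V_2$ are chosen from strictly nested families, $I$ and $I_r$ are continuity events of the plane CLE, apart from countably many values of each parameter. The last bounds thus pass to the plane by (c), and to the lattice by (b). Choosing both $V_i$ just inside $V$, and then both just outside, proves Eq. (13).

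For two domains $V,V'$, Lemma 1 and Eq. (13) give

$$\limsup_L\frac{p(V)}{p(V')}\le\liminf_{r\to0}\frac{\Psi(\lambda r)}{\Psi(r)},\qquad\lambda=\frac{(1+\eta)\Upsilon(V')}{(1-\eta)\Upsilon(V)}.$$

The right side is at most $\lambda^x$, since otherwise iteration would contradict $\Psi(r)\asymp r^x$. Let $\eta\to0$, exchange $V$ and $V'$, and take $V'$ to be the unit disc. ∎

Taking a disc for $V$ gives $\mu_{\lambda L}/\mu_L\to\lambda^{-x}$.

Now consider the $00$ strip with $y=\infty$. Wiring the rows $k\pm ML$ produces a rectangle $\Omega_M$, with $m_{00}\le p(\Omega_M)$. By (a), with probability at least $1-Ce^{-cM}$, open paths inside $\Omega_M$ join the walls both above and below $v$. Conditioning on the outermost such paths gives

$$m_{00}\ge(1-Ce^{-cM})\,p(\Omega_M).\tag{14}$$

Proposition 2 extends to rectangles by monotonicity, and $\Upsilon(\Omega_M)\to(2/\pi)\sin\theta$. This proves Eq. (8) in this case.

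### B. Fixed-free boundary conditions

Let $\Omega$ be a rectangle with Dobrushin b.c., with lattice interface $\gamma_L$ and limit $\gamma$. Let $U$ be the component of $z$ in $\Omega\setminus\gamma$. Put $Y=\Upsilon(U)^{-x}$ if $U$ lies on the wired side of $\gamma$, and $Y=0$ otherwise.

**Proposition 3.** *For every continuity event $\mathcal A$ of the law of $\gamma$,*

$$\mu_L^{-1}\,\phi(v\leftrightarrow\text{wired arc},\ \gamma_L\in\mathcal A)\longrightarrow E[Y;\mathcal A].\tag{15}$$

*If $\delta/\pi$ is the harmonic measure of the free arc from $z$, then*

$$E[Y]=\Upsilon(\Omega)^{-x}\cos^s(\delta/2).\tag{16}$$

*Proof.* By (b), we may couple the curves so that $\gamma_L\to\gamma$ almost surely. The side on which $v$ lies is determined by a winding number, so it eventually agrees with that of $z$. On the free side, the conditional connection probability is zero. On the wired side it is $p(U_L)$, where $U_L$ is the wired domain cut out around $v$. We show that

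$$p(U_L)/\mu_L\to\Upsilon(U)^{-x}.\tag{17}$$

Every smooth $V\Subset U$ is eventually contained in $U_L$, which gives the upper bound. The lower bound needs more care, because $U_L$ may extend far beyond $U$ through narrow necks.

Fix a smooth Jordan domain $V\supset\overline U$. Choose $\eta$ much smaller than the distances from $\partial U$ to $z$ and to $\partial V$. Cut $\gamma$ and $\partial\Omega$ into finitely many closed arcs of diameter below $\eta$, and keep those that meet $\partial U$. Some closed chain of successively intersecting arcs winds around $z$. Otherwise the branches of $\log(w-z)$ on the arcs would combine into a continuous branch on $\partial U$, which is impossible.

Place a disc of radius $\epsilon$ at each of the $n$ junctions of this chain. For large $L$, these discs and the corresponding arcs of $\gamma_L\cup\partial\Omega$ contain a closed curve in $V$ that winds around $z$.

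Regard all edges outside $U_L$ as open. With probability at least $1-Cn\epsilon^c$, each disc is surrounded by an open circuit within distance $\sqrt\epsilon$. These circuits cross the arcs, so they meet the wired exterior of $U_L$. Given the innermost ones, $v$ lies in a wired domain contained in $V$, whose boundary is connected to $\partial U_L$. Thus

$$p(U_L)\ge(1-Cn\epsilon^c)\,p(V).$$

Let $L\to\infty$ and then $\epsilon\to0$. Since $U$ is a Jordan domain, $\Upsilon(V)\to\Upsilon(U)$ as $V\downarrow\overline U$. This proves Eq. (17).

On $\mathrm{dist}(z,\gamma)>r$ the ratio in Eq. (17) is bounded, so dominated convergence applies. If instead $\gamma_L$ comes within $r$ of $v$, a dual path runs from $B_r$ to a fixed distance $d$. By FKG and (a), this case contributes at most $C\mu_{dL}\,r^c\le C'\mu_L\,r^c$. Letting $r\to0$ proves Eq. (15).

For Eq. (16), map $\gamma$ to an SLE from $0$ to $\infty$ with the wired side on its left. Let $g_t$ be the Loewner map, $W_t$ the driving function and $\alpha=\arg(g_t(z)-W_t)$. Let $\Upsilon_t$ be the conformal radius of the slit domain. In the time variable $du=\sin^2\!\alpha\,|g_t(z)-W_t|^{-2}dt$, Itô's formula gives

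$$d\ln\Upsilon=-4\,du,\qquad d\alpha=(\kappa-4)\cot\alpha\,du+\sqrt\kappa\,d\mathsf B,\tag{18}$$

where $\mathsf B$ is a Brownian motion. For $f=\sin^s(\alpha/2)$,

$$\frac{\frac\kappa2f''+(\kappa-4)\cot\alpha\,f'}{f}=\frac s8(\kappa s+\kappa-8)\cot^2\frac\alpha2-\frac s8(3\kappa-8)=-4x .$$

Hence $\Upsilon_t^{-x}\sin^s(\alpha/2)$ is a local martingale. By Eq. (5) it is dominated by an integrable variable. When $z$ is disconnected, or as $t\to\infty$ if $\kappa=4$, the angle $\alpha$ tends to $\pi$ on the wired side and to $0$ on the free side [22]. The terminal value is therefore $Y$. Initially $\alpha=\pi-\delta$, which gives Eq. (16). ∎

To apply this to the strip, map the half-strip of width $\pi$ onto the half-plane by $\theta+iy\mapsto w=-\cos(\theta+iy)$. Put $\alpha=\arg(w+1)$, $\beta=\arg(w-1)$ and $\delta=\beta-\alpha$. Then $\alpha/\pi$ and $\delta/\pi$ are the harmonic measures of the left wall and of the bottom, and

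$$\tan\frac\alpha2=\cot\frac\theta2\tanh\frac y2,\qquad\tan\frac\beta2=\cot\frac\theta2\coth\frac y2 .\tag{19}$$

It follows that $\cos(\delta/2)=H(\theta,y)$ and $\sin(\alpha/2)=H(\frac\theta2,\frac y2)\cos\frac\theta2$. For unit width, the conformal radius is $(2/\pi)H(\theta,y)\sin\theta$.

Cut the $0f$ strip at the row $k+ML$, and also at $k-ML$ if $y=\infty$. Wiring the cuts to the left wall gives an upper bound on $m_{0f}$, and leaving them free gives a lower bound. Both are Dobrushin problems. By Proposition 3, both bounds tend to Eq. (8) as $M\to\infty$.

For the $00$ b.c. with $y<\infty$, the argument leading to Eq. (14) reduces the strip to a rectangle with three wired sides. Proposition 3 then gives $G_{00}=H(\theta,y)^s$.

### C. Mixed boundary conditions

We first solve an auxiliary problem. In a Dobrushin rectangle $\Omega$, choose a target point inside the wired arc. Let $\Phi$ map $\Omega$ conformally onto the half-plane, sending the target to $\infty$ and the free arc to $(a,b)$. Let $T_R$ be the set of edges of the lattice squares that meet $\Phi^{-1}\{|w|\ge R\}$.

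Removing $T_R$ splits the wired arc into $\Sigma_0'$, adjacent to $a$, and $\Sigma_1'$, adjacent to $b$. Let $A'$ and $B'$ be their clusters, formed without using edges of $T_R$. Define

$$\phi'=\phi(\,\cdot\mid A'\cap B'=\emptyset).$$

By planar duality, the condition says that the interface reaches $T_R$.

For $0<\alpha<\beta<\pi$ and $\delta=\beta-\alpha$, put

$$\mathcal G(\alpha,\beta)=\cos^s(\delta/2)\,F(\xi),\qquad\xi=\frac{\sin(\alpha/2)\sin(\beta/2)}{\cos(\delta/2)} .\tag{20}$$

In the coordinates (19), $\xi=\cos^2(\theta/2)$ does not depend on $y$. The ansatz is suggested by the independence of $y$ found by field theory in Ref. [10]. The bounds on $F$ give $0\le\mathcal G\le\sin^s(\alpha/2)$. Also, $\mathcal G\to1$ uniformly as $\alpha\to\pi$.

**Proposition 4.** *Let $\alpha=\arg(\Phi(z)-a)$ and $\beta=\arg(\Phi(z)-b)$. With $R$ avoiding a countable set,*

$$\lim_{R\to\infty}\limsup_{L\to\infty}\left|\frac{\phi'(v\in A')}{\mu_L}-\Upsilon(\Omega)^{-x}\mathcal G(\alpha,\beta)\right|=0 .\tag{21}$$

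*The same holds for $B'$, with $F(1-\xi)$ in place of $F(\xi)$.*

*Proof.* The second statement is the mirror image of the first. Since conformal radii are covariant, we do the continuum calculations in the half-plane.

*Step 1: reduction to SLE.* The interface from $a$, stopped at $T_R$, divides $\Omega\setminus T_R$ into a left and a right part. A dual path runs along its right side, so sites on the right are not in $A'$. The boundary of the left part, away from $T_R$, is wired and belongs to $A'$.

Suppose that $v$ is on the left and is connected to the wired arc, but $v\notin A'$. Then a dual path in the left part joins $T_R$ to a fixed distance from the target. Given the stopped interface, FKG and (a) bound the probability of this event by $CR^{-c}$ times the connection probability.

For all but countably many $R$, the stopped curve is almost surely a continuous function of $\gamma$. By Proposition 3, the limit points of $\phi'(v\in A')/\mu_L$ are therefore

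$$[1+O(R^{-c})]\;E\big[Y\,\mathbf 1_{z\ \rm left}\mid\tau_R<\infty\big].\tag{22}$$

Now set $V_t=g_t(b)$, and let $\alpha,\beta$ be the arguments of $g_t(z)-W_t$ and $g_t(z)-V_t$. Define $M_t=\Upsilon_t^{-x}\mathcal G(\alpha,\beta)$, frozen at its limit if $z$ is disconnected. Denote by $\mathcal F_R$ the history up to $\tau_R$. We claim that on $\{\tau_R<\infty\}$,

$$E[Y\mathbf 1_{z\ \rm left}\mid\mathcal F_R]=M_{\tau_R}+o(1)\,\Upsilon_{\tau_R}^{-x},\tag{23}$$

with an error that is uniform as $R\to\infty$.

If $z$ was disconnected before $\tau_R$, there is no error, by the boundary values of $\mathcal G$. Otherwise Eq. (16), which holds for SLE in any simply connected domain, shows that the left side equals $\mathbf 1_{z\ \rm left}\Upsilon_{\tau_R}^{-x}\cos^s(\delta/2)$. A Brownian motion from $z$ reaches $|w|=R$ before the real axis with probability $O(1/R)$. Hence $\alpha=\pi-O(1/R)$ if $z$ is on the left, and $\alpha=O(1/R)$ if it is on the right. This proves Eq. (23).

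By Eqs. (4) and (5), $E[\Upsilon_{\tau_R}^{-2x}\mid\tau_R<\infty]$ is bounded. It remains to prove that

$$E[M_{\tau_R}\mid\tau_R<\infty]\longrightarrow M_0 .\tag{24}$$

*Step 2: the martingale.* Put $X=V-W$. Until $X$ vanishes, after which the curve cannot reach a larger radius, one has [23]

$$dW=\sqrt\kappa\,d\mathsf B+\frac{6-\kappa}X\,dt,\qquad dV=\frac2X\,dt .$$

Then $X^s$ is a local martingale, and $X\le CR$ up to $\tau_R$. Let $P^*$ be the law with density $(X_{\tau_R}/X_0)^s\,\mathbf 1_{\tau_R<\infty}$ on $\mathcal F_R$. By Girsanov's theorem, the drift of $W$ under $P^*$ is $-2/X$. This is the process $\mathrm{SLE}_\kappa(2)$.

In the time $u$ of Eq. (18), the generator of $(\alpha,\beta)$ under $P^*$ is

$$\mathcal L=\frac\kappa2\partial_\alpha^2+(\kappa-4)\cot\alpha\,\partial_\alpha+h\,(\partial_\beta-\partial_\alpha),\qquad h=\frac{2\sin\beta}{\sin\alpha\sin\delta}.$$

Write $C_\delta=\cos(\delta/2)$, $T=\tan(\delta/2)$, $\omega=2\xi-1$ and

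$$\zeta=\ln\frac{\xi}{1-\xi}=\ln\tan\frac\alpha2+\ln\tan\frac\beta2 .$$

The addition formulas give

$$\omega=T\sin\alpha-\cos\alpha=\frac{\sin\alpha-\sin\beta}{\sin\delta},\qquad hT=1-T^2+2T\cot\alpha=\frac{1-\omega^2}{\sin^2\alpha}.$$

We also have $\partial_\alpha\zeta=1/\sin\alpha$, $\partial_\beta\zeta=1/\sin\beta$ and $\partial_\alpha\ln C_\delta=-\partial_\beta\ln C_\delta=T/2$. Using $\kappa s=8-\kappa$, we find

$$\frac{(\mathcal L+4x)C_\delta^s}{C_\delta^s}=-\frac{\kappa s^2}4\,(1-T^2+2T\cot\alpha),$$

$$\mathcal L\zeta=\frac{2\omega-\frac12\kappa s\cos\alpha}{\sin^2\alpha},\qquad\kappa\,\partial_\alpha\zeta\;\partial_\alpha\ln C_\delta^s=\frac{\frac12\kappa s\,T\sin\alpha}{\sin^2\alpha}.$$

For any function $f$, these combine into

$$(\mathcal L+4x)\big[C_\delta^sf(\zeta)\big]=\frac{C_\delta^s}{\sin^2\alpha}\left[\frac\kappa2f''+\frac{12-\kappa}2\,\omega f'-\frac{\kappa s^2}4(1-\omega^2)f\right].\tag{25}$$

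For $f(\zeta)=F(\xi)$, the bracket is $\frac\kappa2\xi(1-\xi)$ times the left side of Eq. (7). Thus $M$ is a local martingale under $P^*$.

The density of $P^*$ on $\mathcal F_R$ is at most $CR^s\mathbf 1_{\tau_R<\infty}$. By the second bound in Eq. (5), $E^*[\Upsilon_{\tau_R}^{-2x}]$ is bounded uniformly in $R$. Hence $M$ is a true martingale, and $M_{\tau_R}$ converges in $L^2(P^*)$.

*Step 3: from weighting to conditioning.* Fix $\epsilon>0$ and put $R'=(1+\epsilon)R$. By Eq. (4) and the Cauchy–Schwarz inequality, replacing the condition in Eq. (24) by $\tau_{R'}<\infty$ changes the expectation by $O(\sqrt\epsilon)$ for large $R$.

On $\mathcal F_K$, with $K\le R$, the new conditional law has density

$$Z_K=\frac{P(\tau_{R'}<\infty\mid\mathcal F_K)}{P(\tau_{R'}<\infty)}\left(\frac{X_0}{X_{\tau_K}}\right)^s$$

with respect to $P^*$. The map $g_{\tau_R}$ extends by reflection to a univalent map on $|w|>R$. By Koebe's theorems, the image of the circle $|w|=R'$ lies at distance at least $c_\epsilon R$ from $W_{\tau_R}$. Equation (4), the Markov property and scaling then give $Z_R\le C_\epsilon$. Consequently $Z_K=E^*[Z_R\mid\mathcal F_K]\le C_\epsilon$.

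For fixed $K$ we have $g_{\tau_K}(w)=w+O(K)$, so Eq. (4) gives $Z_K\to1$ as $R\to\infty$. Finally,

$$\big|E^*[Z_RM_{\tau_R}]-M_0\big|\le C_\epsilon\,E^*|M_{\tau_R}-M_{\tau_K}|+E^*\big[\,|Z_K-1|\,M_{\tau_K}\big].$$

Letting $R\to\infty$, then $K\to\infty$, then $\epsilon\to0$ proves Eq. (24). ∎

We now compare the auxiliary problem with the strip. In lattice units, take

$$\Omega=[0,(1+\eta)L]\times[k_-,\,k+ML],$$

with the target on the right side at height $k+(M-1)L$. The lower end is chosen as follows.

- If $y=\infty$, put $k_-=k-ML$. The free arc is the part of the bottom side with abscissa above $(1+\eta/2)L$.
- If $y<\infty$, put $k_-=0$. The free arc is the whole bottom side.

For large $R$, both $T_R$ and $\Sigma_1'$ lie outside $S$. Every side of $\Omega$ that cuts across $S$ belongs there to $\Sigma_0'$.

**Lemma 5.** *For $v\in S\cap\Omega$, and whatever the length of $S$,*

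$$\rho_0(v)\le\phi'(v\in A'),\qquad\rho_1(v)\ge\phi'(v\in B').$$

*Proof.* We adapt the resampling argument of van den Berg, Häggström and Kahn [24]. In the strip, alternately resample $A$ given $B$, and $B$ given $A$. Do the same for $(A',B')$ under $\phi'$.

From any state, either chain can reach in one sweep the state in which both clusters are bare walls. Each chain therefore converges to its stationary law. Starting from bare walls, we couple the chains so as to maintain

$$A\cap\Omega\subset A',\qquad B'\cap S\subset B.\tag{26}$$

Suppose that $B'\cap S\subset B$. Let $\mathcal E$ be the set of edges of $S\cap\Omega$ not incident to $B$. Condition on $B$, on $B'$ and on all edges outside $\mathcal E$. The disjointness conditions are then automatically satisfied, so both systems have ordinary random-cluster laws on $\mathcal E$.

In the strip, the edges leaving $B$ are closed, so the induced b.c. can join only vertices of $\Sigma_0'$. In $\Omega$, all these vertices are wired together. We can thus couple the two laws so that every edge of $\mathcal E$ that is open in the strip is open in $\Omega$. Follow an open path from a vertex of $A\cap\Omega$ towards $\Sigma_0$, until it first meets $\Sigma_0'$. It uses only edges of $\mathcal E$, and hence $A\cap\Omega\subset A'$.

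Next suppose that $A\cap\Omega\subset A'$. Let $\mathcal E$ be the set of edges of $S\cap\Omega$ not incident to $A'$, and condition on $A$, on $A'$ and on the edges outside $\mathcal E$. In $\Omega$, the induced b.c. can join only vertices of the column $l=L$. In the strip that column is wired, so the domination is reversed. An open path from a vertex of $B'\cap S$ to $\Sigma_1'$ stays in $\mathcal E$ until it meets that column. Hence $B'\cap S\subset B$.

Equation (26) persists at all times, and the lemma follows in the stationary limit. ∎

We combine Lemma 5 with Proposition 4, and let $L\to\infty$, $R\to\infty$, $M\to\infty$ and $\eta\to0$, in this order. The harmonic measures and the conformal radius tend to those of the strip or half-strip. By Eq. (19), $\cos(\delta/2)\to H(\theta,y)$ and $\xi\to\cos^2(\theta/2)$. With $\Lambda=[\frac2\pi H(\theta,y)\sin\theta]^{-x}H(\theta,y)^s$, we obtain

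$$\limsup\frac{\rho_0}{\mu_L}\le\Lambda\,F(\cos^2\tfrac\theta2),\qquad\liminf\frac{\rho_1}{\mu_L}\ge\Lambda\,F(\sin^2\tfrac\theta2).$$

The reflection $l\mapsto L-l$ exchanges $\rho_0$ and $\rho_1$ and sends $\theta$ to $\pi-\theta$. It supplies the two opposite inequalities. Equation (1) completes the proof of the Theorem. ∎

## IV. Critical exponents and distant-wall amplitudes

In this Section we take $y=\infty$ and write $m_L(l)$ for the profile.

### A. Critical exponents

Carlon and Iglói [9] extracted both magnetic exponents from three points of one fixed-free profile. The normalization $\mu_L$ cancels from their estimators, and the Theorem gives

$$\frac{\ln[m_L(L/4)/m_L(3L/4)]}{\ln(1+\sqrt2)}\to s,\qquad\frac{\ln[m_L(L/4)\,m_L(3L/4)/m_L(L/2)^2]}{\ln2}\to x-\frac s2 .\tag{27}$$

A comparison of two widths is justified by the regular variation of $\mu_L$. For fixed $\lambda>1$, and at any relative position where $G_{ab}\ne0$,

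$$\frac{\ln[m_L(l)/m_{\lambda L}(\lambda l)]}{\ln\lambda}\to x .\tag{28}$$

The limits are $(x,s)=(\frac18,\frac12)$, $(\frac2{15},\frac23)$ and $(\frac18,1)$ for $Q=2$, $3$ and $4$.

### B. Distant-wall amplitudes

Near the left wall, the limiting profile is

$$(2l/L)^{-x}\left[1+B_{ab}(l/L)^2+o\big((l/L)^2\big)\right].$$

Its leading amplitude does not depend on the b.c. at the opposite wall.

The exponents of Eq. (11) at $\theta=0$ are $0$ and $1+3s$, and $1+3s>2$ for $Q>1$. Substituting a series gives $G_{01}=1-s^2\theta^2/(3s-1)+o(\theta^2)$. The Fisher–de Gennes coefficients are therefore

$$\frac{B_{00}}{\pi^2}=\frac x6,\qquad\frac{B_{0f}}{\pi^2}=\frac x6-\frac s8,\qquad\frac{B_{01}}{\pi^2}=\frac x6-\frac{s^2}{3s-1}.\tag{29}$$

Field theory relates these coefficients to the Casimir amplitudes by $A_{ab}=-cB_{ab}/(4\pi x)$, where $c=(6-\kappa)(3\kappa-8)/(2\kappa)$ is the central charge [8,25]. We do not prove this relation. Table I uses it to check Eq. (29) against the free-energy data of Ref. [9].

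**Table I.** Distant-wall coefficients, the Casimir amplitudes they imply, and the DMRG estimates of Ref. [9].

| $Q$ | b.c. | $B_{ab}/\pi^2$ | $-cB_{ab}/(4\pi x)$ | $A_{ab}$ (DMRG) |
|---|---|---|---|---|
| 3 | $00$ | $1/45$ | $-\pi/30\approx-0.105$ | $-0.104(1)$ |
| 3 | $0f$ | $-11/180$ | $11\pi/120\approx0.288$ | $0.2865(10)$ |
| 3 | $01$ | $-19/45$ | $19\pi/30\approx1.990$ | $1.987(5)$ |
| 4 | $00$ | $1/48$ | $-\pi/24\approx-0.131$ | $-0.127(5)$ |
| 4 | $0f$ | $-5/48$ | $5\pi/24\approx0.654$ | $0.67(3)$ |
| 4 | $01$ | $-23/48$ | $23\pi/24\approx3.011$ | $2.93(10)$ |

## V. Discussion

Using the convergence theorem of Ref. [2], we have shown that the conformal magnetization profiles are the exact scaling limits of the lattice Potts model. The limiting functions were anticipated by field theory [7,8,10]. What is new is their derivation from the lattice for every $1<Q\le4$, with a common normalization and no upper bound on the aspect ratio. The last point matters because transfer matrix calculations take the length to infinity before the width.

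At $Q=4$, the Theorem shows that the distortions of shape seen in Ref. [9] disappear as $L\to\infty$. Logarithms survive only in the slowly varying factor $L^{1/8}\mu_L$, which is the same for all positions and all three b.c.

Near a free end, the limit of $m_{01}/m_{00}$ does not depend on the distance $y$ from that end, although both profiles do. This proves, for the semi-infinite strip, an instance of the independence predicted in Ref. [10].

Two questions studied in Ref. [9] lie outside our argument. We obtain no rate of convergence, and hence no information on the $1/\ln L$ corrections. We also do not treat the energy density. Its singular part is a difference of probabilities, so the positivity used in Lemmas 1 and 5 is not available for it.
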